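# Sharp error bounds and the optimal number of linear solves for the spectral fractional heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonito, Lei and Pasciak approximated $e^{-tL^\beta}v$, $0<\beta<1$, by finite elements and sinc quadrature. We sharpen both parts of their error estimate. In space, we remove the logarithmic loss and the assumption of quasi-uniform meshes. For the fully discrete problem in dimension $d$, we show that
$$\frac1{2\pi^2}\Big(\frac1\beta-\frac2d\Big)_+M\log M+O(M)$$
independent positive definite solves give accuracy $e^{-M}$ on a compact interval of positive times, uniformly in the mesh. On a half-line of times the constant is multiplied by $\max(1,4\beta)$. Under a spectral gap condition we prove matching lower bounds, which allow complex and adaptively chosen shifts. In particular, the leading constant is optimal for the Laplacian on a square.

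## 1. Setting and results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope. Let $A$ be a Hermitian, bounded, coercive form on $H_0^1(\Omega)$, and let $L$ be the associated operator in $L^2(\Omega)$. Write $\|\cdot\|$ for the $L^2$ norm and $\|w\|_s=\|L^{s/2}w\|$. By the min–max principle and Weyl's law, the eigenvalues of $L$ satisfy
$$\lambda_j\ge cj^p\tag{1}$$
with $p=2/d$ and some $c>0$.

For a finite-dimensional space $V_h\subset H_0^1(\Omega)$, let $\pi_h$ be the $L^2$ projection onto $V_h$, and define $L_h$ on $V_h$ by $(L_hw,y)=A(w,y)$. Fix $\beta\in(0,1)$ and put
$$f_t(\lambda)=e^{-t\lambda^\beta},\qquad u(t)=f_t(L)v,\qquad u_h(t)=f_t(L_h)\pi_hv.$$
Our only hypothesis on $V_h$ is that, for some $\alpha\in(0,1]$ and all $w\in D(L^{(1+\alpha)/2})$,
$$\inf_{\chi\in V_h}\big(h^{-2}\|w-\chi\|^2+\|w-\chi\|_1^2\big)^{1/2}\le Kh^\alpha\|w\|_{1+\alpha}.\tag{H}$$
Assumption (a) of [1] says that $\|w\|_{H^{1+\alpha}(\Omega)}\le C\|w\|_{1+\alpha}$. By Scott–Zhang interpolation [9], it implies (H) for Lagrange elements on any shape-regular mesh of maximal diameter $h$.

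### Previous results

**Space error.** Under (a), a second regularity assumption (b), and quasi-uniformity, [1, Theorem 3.1] gives
$$\|u(t)-u_h(t)\|\le D(t)h^{2\alpha}\|v\|_{2\delta}.$$
Here $D(t)=Ct^{-(\alpha-\delta)/\beta}$ for $\delta<\alpha$, and $D(t)=C$ for $\alpha<\min(\delta,1)$. In the remaining cases $D(t)=C\max(1,\log(1/t))$. These cases include all smooth data when $\alpha=1$.

Remark 3.1 of [1] points out that the classical heat equation has no such logarithm [3]; see also [4] for nonconvex polygons. The endpoint logarithm persists in the sequel [2] on space-time fractional equations.

**Number of solves.** The sinc rule of [1, Theorem 4.1] has error $e^{-c'N/\log N}$, uniformly in $h$. To make that bound $e^{-M}$, the step must be smaller than about $\pi^2/(2M)$, and the nodes must cover an interval of length about $(2/\beta)\log M$. At best this takes
$$\Big(\frac4{\pi^2\beta}+o(1)\Big)M\log M\tag{2}$$
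complex solves, or half as many for real problems.

Rational Krylov methods with Zolotarev poles [5, 6] have error about $\exp(-\pi^2N/(2\log(4\operatorname{cond}L_h)))$ for all $t\ge0$. This bound needs order $\log^2(1/h)$ solves to reach $h^{2\alpha}$. Double exponential quadrature is analysed in [7]. I know of no earlier lower bound that matches these methods, or the one below, for the function $f_t$.

### New results

**Theorem 1 (space error).** Assume (H). Let $0\le\delta\le(1+\alpha)/2$ and $\delta<\alpha+\beta$. Then for all $t\ge0$,
$$\|u(t)-u_h(t)\|\le Ch^{2\alpha}\big(t^{1/\beta}+h^2\big)^{\delta-\alpha}\|v\|_{2\delta},$$
where $C=C(K,\alpha,\beta,\delta)$.

Taking $\delta=\alpha$ shows that $D(t)$ may be replaced by a constant for every $\delta\ge\alpha$. Neither (b) nor quasi-uniformity is needed. Section 2 also shows that the estimate is sharp for the Laplacian on convex domains.

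For the fully discrete method, take a finite set $S\subset(0,\infty)$ and compute
$$\mathcal W=\operatorname{span}\{(L_h+s)^{-1}\pi_hv:s\in S\},\qquad U_S(t)=f_t(L_{\mathcal W})\pi_{\mathcal W}v.$$
Here $L_{\mathcal W}$ and $\pi_{\mathcal W}$ are defined like $L_h$ and $\pi_h$. This is the standard rational Krylov approximation. It requires $\#S$ independent positive definite solves and one eigenproblem of size at most $\#S$.

Let $t_0>0$. Let $I=[t_0,\vartheta t_0]$ with $1\le\vartheta<\infty$, or $I=[t_0,\infty)$ with $\vartheta=\infty$. Put
$$\kappa=1\quad(\vartheta<\infty),\qquad\qquad\kappa=\max(1,4\beta)\quad(\vartheta=\infty).$$

**Theorem 2 (upper bound).** Assume (1) with some $p\ge0$, and let $M\ge\max(2,\log(1/t_0))$. There is an explicit set $S$, depending only on $\beta,c,p,I,M$, such that
$$\#S\le\frac{\kappa M}{2\pi^2}\log_+\frac{M^{1/\beta-p}}{t_0^{1/\beta}}+CM\tag{3}$$
and, for every $V_h$ and $v$,
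$$\sup_{t\in I}\|u_h(t)-U_S(t)\|\le CMe^{-M}\|v\|.$$
The constant $C$ depends only on $\beta,c,p,\vartheta$.

For compact $I$ and $d\ge2$, the leading term is smaller than (2) by the factor $8/(1-2\beta/d)$.

An *$N$-solve approximation* is a family
$$U(t)=P_t(L_h)Q(L_h)^{-1}\pi_hv,\qquad t\in I,$$
where $P_t$ and $Q$ are complex polynomials of degree at most $N$. They may depend arbitrarily on $L_h$ and $v$. By induction, this covers every algorithm that starts from $\pi_hv$, forms linear combinations, and performs $N$ shifted solves or multiplications by $L_h$. It includes all the quadrature and rational Krylov methods above.

For $p>0$, say that $L$ satisfies $(\mathrm G_p)$ if, for some $C_0$, the exceptional set
$$\mathcal X=\big\{x\ge1:\ [x,\,x\exp(C_0x^{-1/p})]\text{ contains no eigenvalue of }L\big\}$$
satisfies $\int_{\mathcal X}dx/x<\infty$.

**Theorem 3 (lower bound).** Assume (H) and $(\mathrm G_p)$ with $0<p<1/\beta$, and fix $I$. There is a constant $C$ with the following property. If $M\ge C$ and $h\le M^{-C}$, there is a unit vector $v\in V_h$ for which every $N$-solve approximation with
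$$N\le\frac\kappa{2\pi^2}\Big(\frac1\beta-p\Big)M\log M-CM$$
satisfies $\sup_{t\in I}\|u_h(t)-U(t)\|\ge e^{-M}$.

Some restriction on $h$ is necessary, since $L_h$ is a finite matrix.

**Corollary 4 (total error).** Assume (H), fix $I$, and let $\ell=\log(1/h)\to\infty$. With
$$\#S\le\frac{\kappa\alpha}{\pi^2}\Big(\frac1\beta-\frac2d\Big)_+\ell\log\ell+O(\ell)$$
one has $\sup_{t\in I}\|u(t)-U_S(t)\|\le Ch^{2\alpha}\|v\|$ for all $v$.

Under $(\mathrm G_{2/d})$, this count is optimal up to $O(\ell)$ among $N$-solve approximations. In every dimension, some operators satisfying the hypotheses of [1] satisfy $(\mathrm G_{2/d})$. The leading term is also optimal for the Dirichlet Laplacian on the unit square.

**Corollary 5 (best rational approximation).** For fixed $t,c>0$,
$$\inf_{\deg r\le N}\ \sup_{\lambda\ge c}\big|e^{-t\lambda^\beta}-r(\lambda)\big|=\exp\Big(-\big(2\pi^2\beta+o(1)\big)\frac N{\log N}\Big).$$

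Thus the geometric convergence known for $\beta=1$ [16] is impossible for $\beta<1$.

**Sources of the methods.** Section 2 combines resolvent estimates in the style of [10] with Bochner subordination. Section 3 uses the trapezoidal rule in a logarithmic variable, as in [12], and the usual near-optimality argument for rational Krylov methods. The idea that sparse eigenvalues accelerate these methods appears in [8]. Section 4 uses Newman-type products [13] and a positivity argument familiar from Markov functions [14]. All results concern exact arithmetic.

## 2. The space error

### Proof of Theorem 1

*Step 1: resolvents.* For $z\ne0$ with $|\arg z|\le3\pi/4$, put
$$A_z(w,y)=z(w,y)+A(w,y),\qquad\|w\|_{(z)}^2=|z|\|w\|^2+\|w\|_1^2.$$
Then $|A_z(w,y)|\le\|w\|_{(z)}\|y\|_{(z)}$ and $|A_z(w,w)|\ge\cos(3\pi/8)\|w\|_{(z)}^2$.

Let $w=(z+L)^{-1}v$, $w_h=(z+L_h)^{-1}\pi_hv$ and $y=(\bar z+L)^{-1}g$, where $g\in L^2$. Galerkin orthogonality gives $(w-w_h,g)=A_z(w-w_h,y-\chi)$ for all $\chi\in V_h$. Céa's lemma and (H) yield
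$$|(w-w_h,g)|\le Ch^{2\alpha}(1+h^2|z|)\|w\|_{1+\alpha}\|y\|_{1+\alpha}.$$
For $0\le q\le1$ and $\lambda>0$ we have $\lambda^q/|z+\lambda|\le C|z|^{q-1}$. Use this with $q=(1+\alpha)/2-\delta$ for $w$ and with $q=(1+\alpha)/2$ for $y$. We obtain
$$\|w-w_h\|\le Ch^{2\alpha}(1+h^2|z|)\,|z|^{\alpha-\delta-1}\|v\|_{2\delta}.\tag{4}$$

*Step 2: the heat semigroup.* Let $\mathcal E(s)=e^{-sL}-e^{-sL_h}\pi_h$. We claim that
$$\|\mathcal E(s)v\|\le Ch^{2\alpha}(s+h^2)^{\delta-\alpha}\|v\|_{2\delta},\qquad s\ge0.\tag{5}$$
We have $\mathcal E(s)v=\frac1{2\pi i}\int e^{zs}(w-w_h)\,dz$. The contour consists of the rays $\arg z=\pm3\pi/4$, $|z|\ge1/s$, joined by the arc $|z|=1/s$, $|\arg z|\le3\pi/4$. For $s\ge h^2$, (4) and scaling give (5).

For $s<h^2$, observe that
$$\|v-e^{-sL_h}\pi_hv\|^2=\|v-\pi_hv\|^2+\|(1-e^{-sL_h})\pi_hv\|^2$$
is nondecreasing in $s$. Also $\|v-e^{-sL}v\|\le s^\delta\|v\|_{2\delta}$ for all $s>0$. Hence
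$$\|\mathcal E(s)v\|\le\|v-e^{-sL}v\|+\|v-e^{-h^2L}v\|+\|\mathcal E(h^2)v\|\le Ch^{2\delta}\|v\|_{2\delta}.$$
This proves (5).

*Step 3: subordination.* Let $X$ be the positive stable random variable with $\mathbb Ee^{-\lambda X}=e^{-\lambda^\beta}$. For every real $q<\beta$ its moment $\mathbb EX^q=\Gamma(1-q/\beta)/\Gamma(1-q)$ is finite [11, §25]. The spectral theorem gives
$$u(t)-u_h(t)=\mathbb E\big[\mathcal E(t^{1/\beta}X)v\big].$$
Apply (5) and the inequality
$$(t^{1/\beta}X+h^2)^q\le(t^{1/\beta}+h^2)^q\max(1,X^q)$$
with $q=\delta-\alpha<\beta$. ∎

### Sharpness

Let $L=-\Delta$ on a convex polytope, so that $\alpha=1$. Use linear elements on a quasi-uniform mesh, and let $t,h\le1$. Since $\lambda_j\asymp j^{2/d}$, there is a normalized eigenfunction $\psi$ with eigenvalue $\lambda\asymp(t^{1/\beta}+h^2)^{-1}$.

For $\chi\in V_h$ put $\varphi=b^2\chi$, where $b$ is the product of the barycentric coordinates on each simplex. Then $(\chi,\Delta\varphi)=0$ and $\|\Delta\varphi\|\le Ch^{-2}\|\chi\|$. Therefore
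$$C^{-1}\|\chi\|^2\le(\chi,\varphi)=(\chi-\psi,\varphi+\lambda^{-1}\Delta\varphi)\le\frac C{\lambda h^2}\|\chi-\psi\|\,\|\chi\|.$$
Together with $1\le\|\chi\|+\|\chi-\psi\|$, this gives $\operatorname{dist}(\psi,V_h)\ge C^{-1}\lambda h^2$. For $v=\lambda^{-\delta}\psi$ we have $\|v\|_{2\delta}=1$, and the error is at least $C^{-1}h^2(t^{1/\beta}+h^2)^{\delta-1}$. This matches Theorem 1 for all $\delta\in[0,1]$.

### Source terms

Consider $u_t+L^\beta u=F$, $u(0)=0$, on a bounded time interval, and let $0\le\delta\le\alpha$. Duhamel's formula and Theorem 1 bound the semidiscrete error by
$$Ch^{2\alpha}\int_0^t(s+h^{2\beta})^{(\delta-\alpha)/\beta}ds\ \cdot\ \operatorname*{ess\,sup}_s\|F(s)\|_{2\delta}.$$
The rate is $h^{2\min(\alpha,\beta+\delta)}$, with an extra factor $\log(1/h)$ only when $\alpha=\beta+\delta$. This removes the $\epsilon$-loss from the exponent in [1, Corollary 3.1].

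## 3. The upper bound

In this section $C$ depends only on $\beta,c,p,\vartheta$. Call a set $E\subset[c,\infty)$ *$(c,p)$-sparse* if $p=0$, or if $E=\{\mu_1<\mu_2<\cdots\}$ is finite or countable with $\mu_j\ge cj^p$.

**Proposition 6.** For $M$ as in Theorem 2, there is a set $S$ satisfying (3) with the following property. For every $(c,p)$-sparse set $E$ and every $t\in I$, some
$$r\in\operatorname{span}\{(\lambda+s)^{-1}:s\in S\}$$
satisfies $|f_t-r|\le CMe^{-M}$ on $E$.

*Proof of Theorem 2.* By min–max, the eigenvalues of both $L_h$ and $L_{\mathcal W}$ satisfy (1). Hence the union $E$ of their spectra is $(2^{-p}c,p)$-sparse, whatever $S$ is. Take $S$ from Proposition 6 with these parameters, and let $r$ correspond to $E$ and $t$.

For $s\in S$, the vector $(L_h+s)^{-1}\pi_hv$ lies in $\mathcal W$ and solves the Galerkin equations there. It therefore equals $(L_{\mathcal W}+s)^{-1}\pi_{\mathcal W}v$. Thus $r(L_h)\pi_hv=r(L_{\mathcal W})\pi_{\mathcal W}v$, and
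$$\|u_h(t)-U_S(t)\|\le2\sup_E|f_t-r|\,\|v\|.\qquad∎$$

### 3.1 The shifts

Multiply $\lambda$ and the shifts by $t_0^{1/\beta}$, and divide $t$ by $t_0$. Then $1\le t\le\vartheta$, and $c$ is replaced by $c_0=ct_0^{1/\beta}\ge ce^{-M/\beta}$. Put
$$\Lambda=M^{1/\beta},\qquad R=512\Lambda,\qquad b=c_0M^p,\qquad a=\frac{\kappa M}{2\pi^2}.$$
Let $B=\vartheta/\sin\pi\beta$ if $\vartheta<\infty$, and $B=0$ otherwise. Define
$$\phi(s)=a\log(s/R)+B(s^\beta-R^\beta)+\tfrac12,$$
and define $s_j>0$ by $\phi(s_j)=-j$ for $j\in\mathbb Z$. Thus $s_j<R$ exactly when $j\ge0$.

Let $m=\lceil C_1M\rceil$, where $C_1\ge1$ is a sufficiently large constant. The set $S$ consists of the following points, chosen to be distinct:

- the $s_j$ that lie in $(b/2,R)$;
- any $m$ points $\sigma_i\in(0,b/2]$;
- any $2m$ points $\tau_i\in[8\Lambda,16\Lambda]$.

Then $\#S\le a\log_+(2R/b)+BR^\beta+1+3m$, which gives (3).

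### 3.2 A pole expansion

**Lemma 7.** For each $t$ there are numbers $w_j$, $j\ge0$, and a function $g$ holomorphic in $|z|<R$, such that
$$\sum_{j\ge0}|w_j|\le e^{CM},\qquad\sup_{|z|\le R/2}|g(z)|\le e^{CM},$$
and
$$\Big|f_t(\lambda)-\sum_{j\ge0}\frac{w_j}{s_j+\lambda}-g(\lambda)\Big|\le CMe^{-M}\qquad(c_0\le\lambda\le R/4).$$

*Proof for $\vartheta<\infty$.* Cauchy's formula on the slit disc gives, for $0<\lambda<R$,
$$f_t(\lambda)=\int_0^R\frac{\rho(s)}{s+\lambda}\,ds+\frac1{2\pi i}\int_{|z|=R}\frac{f_t(z)}{z-\lambda}\,dz,\tag{6}$$
where
$$\rho(s)=\frac{\exp(-te^{-i\pi\beta}s^\beta)-\exp(-te^{i\pi\beta}s^\beta)}{2\pi i}=\frac1\pi e^{-ts^\beta\cos\pi\beta}\sin(ts^\beta\sin\pi\beta).$$
The function $\rho$ is holomorphic for $|\arg s|<\pi$, and there $|\rho(s)|\le\vartheta|s|^\beta e^{\vartheta|s|^\beta}$.

For $s=xe^{i\theta}$ with $x>0$ and $|\theta|<\pi$,
$$\operatorname{Im}\phi(s)=a\theta+Bx^\beta\sin\beta\theta.\tag{7}$$
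So the poles of $\cot\pi\phi$ in the slit plane are exactly the $s_j$.

Put $\theta_0=\pi-1/M$, and choose a small $x_0>0$ with $\phi(x_0)\in\mathbb Z+\frac12$. Let $\Gamma_\pm$ be the upper and lower halves of the positively oriented boundary of $\{x_0<|s|<R,\ |\arg s|<\theta_0\}$. Put $F(s)=\rho(s)/(s+\lambda)$ and $k_\pm=(\cot\pi\phi\pm i)/(2i)$. Since $\int_{\Gamma_\pm}F=\mp\int_{x_0}^RF$, the residue theorem gives
$$\sum_{x_0<s_j<R}\frac{F(s_j)}{\phi'(s_j)}-\int_{x_0}^RF(s)\,ds=\sum_\pm\int_{\Gamma_\pm}Fk_\pm\,ds.\tag{8}$$

On the two rays, (7) and $\sin\beta\theta_0\ge\frac12\sin\pi\beta$ give $2\pi|\operatorname{Im}\phi|\ge M-1+2\vartheta x^\beta$. Also
$$|k_\pm|\le\big(e^{2\pi|\operatorname{Im}\phi|}-1\big)^{-1},\qquad|s+\lambda|\ge x\sin(1/M).$$
The rays therefore contribute at most
$$CMe^{-M}\int_0^\infty\vartheta x^\beta e^{-\vartheta x^\beta}\frac{dx}x\le CMe^{-M}.$$

On the arcs $x\in\{x_0,R\}$, the number $\phi(x)$ is a half-integer, and
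$$|\operatorname{Re}\phi(s)-\phi(x)|=Bx^\beta(1-\cos\beta\theta)\le\tan(\pi\beta/2)\,|\operatorname{Im}\phi(s)|.$$
Thus $\operatorname{dist}(\phi(s),\mathbb Z)\ge\frac12\cos(\pi\beta/2)$, and so $|k_\pm|\le C$. The contribution of the inner arc tends to zero as $x_0\to0$.

The outer arc in (8) and the circle in (6) define holomorphic functions of $\lambda$ in $|\lambda|<R$. They are bounded by $e^{CM}$ for $|\lambda|\le R/2$, because $R^\beta\le CM$. Let $g$ be the circle term minus the outer arc term.

Finally, put $w_j=\rho(s_j)/\phi'(s_j)$. Then $|w_j|\le e^{CM}s_j$. Each interval $[Re^{-l-1},Re^{-l}]$, $l\ge0$, contains at most $CM$ of the $s_j$. Hence $\sum|w_j|\le e^{CM}$.

*Proof for $\vartheta=\infty$.* Put $\eta=\beta/M$, $\zeta=\eta+iy$ and $\Xi=\pi a$. For $\lambda\ge c_0$ and $t\ge1$ we have $|\lambda^{-\zeta}|\le C$ and $|t^{-\zeta/\beta}|\le1$. Mellin inversion gives
$$f_t(\lambda)=\frac1{2\pi\beta}\int_{\mathbb R}\Gamma(\zeta/\beta)\,t^{-\zeta/\beta}\lambda^{-\zeta}\,dy.\tag{9}$$
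By Stirling's formula, uniformly for $0<\eta\le\beta/2$,
$$|\Gamma(\zeta/\beta)|\le Ce^{-\pi|y|/(2\beta)}\quad(|y|\ge1/\pi),$$
$$|\Gamma(\zeta/\beta)\sin\pi\zeta|\le Ce^{\pi|y|-\pi|y|/(2\beta)}\quad(y\in\mathbb R).$$

For $0<\operatorname{Re}\zeta<1$, the function $x\mapsto e^{(1-\zeta)x}/(e^x+\lambda)$ is a Schwartz function with integral $\pi\lambda^{-\zeta}/\sin\pi\zeta$. The points $\log s_j$ have constant spacing $1/a$. Poisson summation therefore gives
$$\frac{\sin\pi\zeta}{\pi a}\sum_{j\in\mathbb Z}\frac{s_j^{1-\zeta}}{s_j+\lambda}=\lambda^{-\zeta}+\sum_{l\ne0}\epsilon_l\,\frac{\lambda^{-\zeta-2il\Xi}\sin\pi\zeta}{\sin\pi(\zeta+2il\Xi)},\qquad|\epsilon_l|=1.\tag{10}$$
For $|y|\le\Xi$, the last sum has modulus at most $C|\sin\pi\zeta|e^{-\pi(2\Xi-|y|)}$.

Truncate (9) to $|y|\le\Xi$ and replace $\lambda^{-\zeta}$ by the left side of (10). The total error is at most
$$Ce^{-\pi\Xi/(2\beta)}+C\int_0^\Xi e^{-2\pi(\Xi-y)-\pi y/(2\beta)}dy\le CMe^{-M},$$
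because $\Xi\min(2\pi,\pi/(2\beta))=M$.

The resulting approximation has the form $\sum_{j\in\mathbb Z}w_j/(s_j+\lambda)$ with $|w_j|\le e^{CM}s_j^{1-\eta}$. Summing a geometric series gives $\sum_{j\ge0}|w_j|\le e^{CM}$. Let $g$ be the sum over $j<0$. It is holomorphic in $|z|<R$, and it has the required bound because $\sum_{j<0}s_j^{-\eta}\le1+a/\eta\le CM^2$. ∎

### 3.3 Proof of Proposition 6

Since $\sum|w_j|<\infty$ and $\lambda\ge c_0$, we may discard all but finitely many $w_j$ at the cost of an error $e^{-M}$. Since $c_0\ge ce^{-M/\beta}$,
$$\sum_j\frac{|w_j|}{s_j+\lambda}\le e^{CM}\qquad(\lambda\ge c_0).\tag{11}$$
The constants $C$ below do not depend on $C_1$.

*Small shifts.* Let $\mu_1,\dots,\mu_J$ be the points of $E$ below $b$. Then $J<M\le m$, and $J=0$ if $p=0$. For $0<s\le b/2$ put
$$q(z)=\frac{\prod_{i\le J}(z-\mu_i)}{\prod_{i\le m}(z+\sigma_i)},\qquad r_s(\lambda)=\frac{1-q(\lambda)/q(-s)}{s+\lambda},$$
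with $1/q(-s)=0$ if $s$ is one of the $\sigma_i$. Then $r_s$ is a linear combination of the functions $(\lambda+\sigma_i)^{-1}$.

If $\lambda\in E$ and $\lambda<b$, then $q(\lambda)=0$. If $\lambda\ge b$, then
$$\Big|\frac{q(\lambda)}{q(-s)}\Big|=\prod_{i\le J}\frac{\lambda-\mu_i}{\lambda+\sigma_i}\,\frac{|\sigma_i-s|}{s+\mu_i}\ \prod_{i>J}\frac{|\sigma_i-s|}{\lambda+\sigma_i}\le2^{-m}\Big(\frac{M^J}{J!}\Big)^p\le2^{-m}e^{pM}.$$
In $\sum w_j/(s_j+\lambda)$, replace $(s_j+\lambda)^{-1}$ by $r_{s_j}(\lambda)$ whenever $s_j\le b/2$. Call the result $\tilde r$. By (11), this changes the sum by at most $2^{-m}e^{CM}$ on $E$, and $|\tilde r|\le e^{CM}$ on $E$.

*The holomorphic part.* Let $P$ be the Taylor polynomial of $g$ of degree $m-1$. Cauchy's estimates give
$$|g-P|\le2^{-m}e^{CM}\ \text{ on }[0,R/4],\qquad|P(\lambda)|\le e^{CM}(4\lambda/R)^m\ \text{ for }\lambda\ge R/4.$$

*The cutoff.* Consider $2m$ independent events with probabilities $\lambda/(\lambda+\tau_i)$. Let $\chi(\lambda)$ be the probability that at most $m$ of them occur. Then $\chi$ is a polynomial of degree at most $m$ divided by $\prod(\lambda+\tau_i)$, and $0\le\chi\le1$. Union bounds over subsets of size $m$ give
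$$1-\chi(\lambda)\le4^m\Big(\frac\lambda{8\Lambda}\Big)^m,\qquad\chi(\lambda)\le4^m\Big(\frac{16\Lambda}\lambda\Big)^m=2^{-m}\Big(\frac R{4\lambda}\Big)^m.$$

Set $r=\chi\cdot(\tilde r+P)$. It vanishes at infinity, and its poles are simple and lie in $-S$. So it has the required form.

Recall that $f_t\le e^{-M}$ on $[\Lambda,\infty)$. For $\lambda\in E$ with $\lambda\le R/4$,
$$|f_t-r|\le(1-\chi)f_t+|f_t-\tilde r-P|\le\max(2^{-m},e^{-M})+CMe^{-M}+2^{-m}e^{CM}.$$
For $\lambda\in E$ with $\lambda\ge R/4$,
$$|f_t-r|\le e^{-M}+2^{-m}e^{CM}.$$
Choose $C_1$ so that $2^{-m}e^{CM}\le e^{-M}$. ∎

## 4. The lower bound

In this section $M$ is large and $R=(M/t_0)^{1/\beta}$. Constants may depend on all fixed data, but not on $M$, $h$ or the approximant.

For a fixed $k_0>0$, a *$k_0$-chain* is a sequence
$$1\le x_1<\dots<x_n\le R/e,\qquad x_{i+1}\ge e^{k_0/M}x_i.$$
Its length satisfies $n\le M^2$ for large $M$.

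### 4.1 Two lemmas

**Lemma 8.** Assume (H) and $(\mathrm G_p)$ with $p<1/\beta$. If $h\le M^{-C}$, the spectrum of $L_h$ contains a $k_0$-chain of length
$$n\ge k_0^{-1}(1/\beta-p)M\log M-CM.$$

*Proof.* Put $k=k_0/M+M^{-2}$ and $y_1=M^p$. Let $x_i$ be the least eigenvalue of $L$ that is at least $y_i$, and put $y_{i+1}=e^kx_i$. Then $y_i\ge M^pe^{(i-1)k}$, so $\sum_iy_i^{-1/p}\le C$.

The intervals $[y_i,x_i\exp(-C_0y_i^{-1/p}))$, which may be empty, are disjoint and contained in $\mathcal X$. Hence $\sum_i\log(x_i/y_i)\le C$, and
$$\log x_i\le p\log M+ik+C.$$
So at least the stated number of the $x_i$ lie below $R/e^2$.

Now let $T=L^{-1}$ and $T_h=L_h^{-1}\pi_h$. By Galerkin orthogonality and (H),
$$0\le((T-T_h)g,g)=\|(T-T_h)g\|_1^2\le Ch^{2\alpha}\|g\|^2.$$
Min–max gives $0\le\lambda_j^{-1}-\lambda_{j,h}^{-1}\le Ch^{2\alpha}$, where $\lambda_{j,h}$ are the eigenvalues of $L_h$ and $\lambda_{j,h}=\infty$ for $j>\dim V_h$. If $\lambda_j\le R$ and $h\le M^{-C}$, it follows that $\lambda_j\le\lambda_{j,h}\le e^{1/M^2}\lambda_j$. Replace each $x_i$ by the corresponding eigenvalue of $L_h$. ∎

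**Lemma 9.** Let $\nu>0$ and $1\le\xi_1<\dots<\xi_n\le Z$, with $\xi_{i+1}\ge e^{\pi^2/(2M)}\xi_i$. For integers $0\le l\le\log_2Z$, put $\eta_l=2^{-l}Z$ and $m_l=\lceil2^{1-l\nu}M\rceil$. Define
$$\mathcal B(\zeta)=\prod_i\frac{\zeta-\xi_i}{\zeta+\xi_i},\qquad\mathcal D(\zeta)=\prod_l\Big(\frac{\zeta-\eta_l}{\zeta+\eta_l}\Big)^{m_l}.$$
Then $\sum m_l\le C_\nu M+1+\log_2Z$, and
$$\Big|\frac{\mathcal D(\xi_i)}{\mathcal B'(\xi_i)}\Big|\le2\xi_ie^M\exp\big(-2M(\xi_i/Z)^\nu\big).$$

*Proof.* The first claim follows by summing a geometric series. The function $\log\tanh$ is increasing, and its integral over $(0,\infty)$ is $-\pi^2/8$. Therefore
$$2\xi_i|\mathcal B'(\xi_i)|\ge\prod_{j\ge1}\tanh^2\frac{j\pi^2}{4M}\ge e^{-M}.$$
Choose $l$ with $\eta_l/2<\xi_i\le\eta_l$. Then $|\mathcal D(\xi_i)|\le3^{-m_l}$ and $m_l\ge2M(\xi_i/Z)^\nu$. ∎

### 4.2 A single time

**Proposition 10.** Let $(x_i)$ be a $\pi^2$-chain, and let $2N\le n-CM$ with $C$ sufficiently large. Suppose that $r=P/Q$, where $\deg P,\deg Q\le N$ and all $Q(x_i)\ne0$. Then
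$$\max_i|f_{t_0}(x_i)-r(x_i)|\ge M^{-C}e^{-M}.$$

*Proof.* We construct a linear functional, supported on the chain, that annihilates $r$ but not $f_{t_0}$.

*Step 1: the functional.* Formula (6) holds for any positive $t$ and $R$. Use it with $t=t_0$ and the present $R$. The density $\rho$ has at most $M/\pi$ zeros $s$ in $(0,R)$, all simple. Let $\Pi(z)$ be the product of $z+s$ over these zeros.

Put $\gamma=\beta/3$, and apply Lemma 9 with $\xi_i=\sqrt{x_i}$, $Z=\sqrt R$ and $\nu=2\gamma$. With $Q^*(z)=\overline{Q(\bar z)}$, define
$$G(z)=\frac{Q(z)Q^*(z)\Pi(z)\prod_l(z-\eta_l^2)^{m_l}}{\prod_i(z-x_i)}.$$
By construction, $\rho(s)G(-s)$ is real and does not change sign on $(0,R)$.

Put $m=\lceil3M\rceil$. The assumption on $N$ ensures that $G$ and $rG$ are both $O(z^{-m-1})$ at infinity. Their only possible poles are simple poles at the $x_i$. If $a_i$ denotes the residue of $G$ at $x_i$, then
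$$\sum_ia_ir(x_i)=0,\qquad G(z)=\sum_i\frac{a_i}{z-x_i}=\sum_i\frac{a_i(x_i/z)^m}{z-x_i}.\tag{12}$$
The last identity is the partial fraction expansion of $z^mG(z)$.

*Step 2: its size.* Let $w(z)=\exp(-2M(z/R)^\gamma)$ on the slit plane. Its modulus $W=|w|\le1$ extends continuously to $\mathbb C$. Multiply $P$ and $Q$ by a common constant so that
$$\max_{s\ge0}|G(-s)|W(-s)=1,$$
and let $s_*$ be a maximizer.

The function $G(\zeta^2)w(\zeta^2)\mathcal B(\zeta)/\mathcal D(\zeta)$ is holomorphic for $\operatorname{Re}\zeta>0$, continuous up to the imaginary axis, and vanishes at infinity. Since $|\mathcal B|=|\mathcal D|=1$ on that axis, the maximum principle gives
$$|G(z)|\,W(z)\,|\mathcal B(\sqrt z)|\le|\mathcal D(\sqrt z)|\le1.\tag{13}$$
Let $z\to x_i$ and use Lemma 9. Then use (12) and $x_i\le R/e$. This gives
$$|a_i|\le4x_ie^M,\qquad|G(z)|\le4ne^{-2M}\quad(|z|\ge R).\tag{14}$$

*Step 3: the integral along the cut.* Let $\varepsilon=M^{-C_2}$ with $C_2$ large, and consider the disc $|z+s_*|\le\varepsilon$. On it,
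$$(\operatorname{Re}\sqrt z)^2=(|z|+\operatorname{Re}z)/2\le\varepsilon.$$
Since $\xi_i\ge1$ and $n\le M^2$, this gives $|\mathcal B(\sqrt z)|\ge(1-2\sqrt\varepsilon)^n\ge\frac12$. The function $\operatorname{Re}z^\gamma$ is $\gamma$-Hölder continuous on $\mathbb C$, so also $\frac12\le W(z)/W(-s_*)\le2$ on the disc.

By (13), $|G(z)|\le4|G(-s_*)|$ on the disc. The Schwarz lemma then gives
$$|G(z)-G(-s_*)|\le5|G(-s_*)|\,|z+s_*|/\varepsilon.$$
Consequently
$$|G(-s)|W(-s)\ge\tfrac14\qquad(s_*\le s\le s_*+\varepsilon/10).$$
By (14), this interval lies in $[0,R)$.

For $0\le s\le R$, the inequality $\cos\pi\gamma\ge\frac12$ gives $W(-s)\le e^{-M(s/R)^\beta}=e^{-t_0s^\beta}$. Since $\rho(s)G(-s)$ has constant sign,
$$\Big|\int_0^R\rho(s)G(-s)\,ds\Big|\ge\frac1{4\pi}\int_{s_*}^{s_*+\varepsilon/10}|\sin(t_0s^\beta\sin\pi\beta)|\,ds\ge M^{-C}.\tag{15}$$
For the last inequality, note that on $(0,R)$ the phase stays in $[0,M]$ and has derivative at least $M^{-C}$. So the set where $|\sin|\le\tau$ has measure at most $M^C\tau$. Choose $\tau$ to make this bound $\varepsilon/20$.

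*Step 4: conclusion.* By (6) and (12),
$$\sum_ia_i(f_{t_0}-r)(x_i)=-\int_0^R\rho(s)G(-s)\,ds+\frac1{2\pi i}\int_{|z|=R}f_{t_0}(z)G(z)\,dz.$$
On the circle $|f_{t_0}|\le e^M$, so by (14) the last term has modulus at most $4nRe^{-M}$. By (15), the left side therefore has modulus at least $M^{-C}$. Finally, $\sum|a_i|\le4nRe^M$ by (14). ∎

### 4.3 A half-line of times

**Proposition 11.** Let $(x_i)$ be a $\pi^2/(2\beta)$-chain. Let $Y\subset\mathbb C^n$ be a subspace of dimension at most $n-CM$, with $C$ sufficiently large. Then
$$\varepsilon:=\sup_{t\ge t_0}\ \inf_{y\in Y}\ \max_i|f_t(x_i)-y_i|\ge M^{-C}e^{-M}.$$

*Proof.* Apply Lemma 9 with $\xi_i=x_i^\beta$, $Z=M/t_0$ and $\nu=1$. For $a\in\mathbb C^n$ put
$$\psi(t)=\sum_ia_ie^{-t\xi_i},\qquad G(\zeta)=\sum_i\frac{a_ie^{-t_0\xi_i}}{\xi_i-\zeta}.$$
We require that $\sum a_iy_i=0$ for all $y\in Y$, and that the polynomial $G(\zeta)\prod_i(\zeta-\xi_i)$ be divisible by $\prod_l(\zeta-\eta_l)^{m_l}$. These are fewer than $n$ homogeneous linear conditions. So there is a solution with $\max|a_i|=1$.

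On the imaginary axis, $G(\zeta)=\int_0^\infty e^{\zeta\tau}\psi(t_0+\tau)\,d\tau$. Hence $|G|\le J:=\int_{t_0}^\infty|\psi|$ there. The function $G\mathcal B/\mathcal D$ is holomorphic in the closed right half-plane and vanishes at infinity. The maximum principle and Lemma 9 give
$$|a_i|e^{-t_0\xi_i}\le2J\xi_ie^Me^{-2t_0\xi_i}.$$
Thus $J\ge e^{-M}/(2Z)$.

On the other hand, $|\psi(t)|\le n\varepsilon$ and $|\psi(t)|\le ne^{-t}$ for $t\ge t_0$. Splitting the integral at $t=2M$ gives $J\le2Mn\varepsilon+ne^{-2M}$. The claim follows. ∎

### 4.4 Proof of Theorem 3

Take a chain in the spectrum of $L_h$ from Lemma 8. Use $k_0=\pi^2$ if $\kappa=1$, and $k_0=\pi^2/(2\beta)$ if $\kappa=4\beta>1$. Let $\psi_i$ be corresponding orthonormal eigenvectors, and put $v=n^{-1/2}\sum\psi_i$. Every $N$-solve approximation satisfies
$$\|u_h(t)-U(t)\|\ge n^{-1/2}\max_i\Big|f_t(x_i)-\frac{P_t(x_i)}{Q(x_i)}\Big|.$$

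If $\kappa=1$, apply Proposition 10 at $t=t_0$. Otherwise apply Proposition 11 to
$$Y=\{(P(x_i)/Q(x_i))_i:\deg P\le N\},$$
which has dimension at most $N+1$. In both cases the error is at least $M^{-C}e^{-M}$ whenever
$$N\le\frac\kappa{2\pi^2}\Big(\frac1\beta-p\Big)M\log M-CM.$$
Replacing $M$ by $M-C\log M$ removes the factor $M^{-C}$ and changes the threshold by only $O(\log^2M)$. ∎

## 5. Examples and proofs of the corollaries

### The gap condition

**(i) Every dimension.** On a convex polytope, let $L$ have the eigenfunctions of the Dirichlet Laplacian and the eigenvalues $j^{2/d}$. By Weyl's law, its norms $\|\cdot\|_s$ are equivalent to those of the Laplacian. It therefore satisfies all the hypotheses of [1] with $\alpha=1$.

For $p=2/d$, $x\ge1$ and $j=\lceil x^{1/p}\rceil$, we have $x\le j^p\le x\exp(px^{-1/p})$. So $(\mathrm G_{2/d})$ holds. For $d=1$ this operator is a multiple of the Laplacian.

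**(ii) The unit square.** Let $n_1<n_2<\cdots$ be the sums of two squares. Hooley [15] proved that, for $0\le q<5/3$,
$$\sum_{n_{j+1}\le Y}(n_{j+1}-n_j)^q=O\big(Y(\log Y)^{(q-1)/2}\big).$$
Each $\pi^2n_j$ for which $n_j$ is not a perfect square is a Dirichlet eigenvalue.

Fix $1<p<2$ and take $C_0=1$. If $x\in\mathcal X\cap[Y,2Y]$, then $[x,x+Y^{1-1/p}]$ contains no eigenvalue. This interval either lies in a gap of the sequence $\pi^2n_j$, or contains $\pi^2$ times a perfect square. Using $q=3/2$ for the first case, we obtain
$$|\mathcal X\cap[Y,2Y]|=O\big(Y^{1-(1-1/p)/2}(\log Y)^{1/4}+Y^{3/2-1/p}\big).$$
Divide by $Y$ and sum over dyadic $Y$. This proves $(\mathrm G_p)$ for every $p\in(1,2)$.

**(iii) The unit cube.** By Gauss's theorem, every positive integer $8k+3$ is a sum of three odd squares. So each $\pi^2(8k+3)$ is a Dirichlet eigenvalue, and $(\mathrm G_1)$ holds. The order $M\log M$ is therefore optimal for every $\beta\in(0,1)$. In this example our upper and lower constants differ, since $2/d=2/3$.

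### Proof of Corollary 4

Use Theorem 1 with $\delta=0$, and Theorem 2 with $p=2/d$ and $M=2\alpha\ell+\log\ell$. Then $Me^{-M}\le Ch^{2\alpha}$, and (3) gives the stated count.

Conversely, suppose that for every $v$ some $N$-solve approximation has error at most $Ch^{2\alpha}\|v\|$ on $I$. By Theorem 1, it approximates $u_h$ to the same order. If $2/d<1/\beta$, Theorem 3 applies with $M=2\alpha\ell-O(1)$ and gives the matching lower bound. If $2/d\ge1/\beta$, the count is $O(\ell)$ and there is nothing to prove.

Example (i) provides the operators in every dimension. For the square, use example (ii) and let $p\downarrow1$. ∎

### Proof of Corollary 5

Take $t_0=t$ and $\vartheta=1$. Proposition 6 with $p=0$ gives error $CMe^{-M}$ on $[c,\infty)$ with degree at most $M\log M/(2\pi^2\beta)+CM$.

A geometric progression in $[c,\infty)$ gives a $\pi^2$-chain of length $M\log M/(\pi^2\beta)-O(M)$. By Proposition 10, degree at most $M\log M/(2\pi^2\beta)-CM$ forces error at least $M^{-C}e^{-M}$. Inverting the relation $N\sim M\log M/(2\pi^2\beta)$ completes the proof. ∎

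## References

1. A. Bonito, W. Lei, J. E. Pasciak, The approximation of parabolic equations involving fractional powers of elliptic operators, *J. Comput. Appl. Math.* 315 (2017), 32–48.
2. A. Bonito, W. Lei, J. E. Pasciak, Numerical approximation of space-time fractional parabolic equations, arXiv:1704.04254.
3. V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, 2006.
4. P. Chatzipantelidis, R. D. Lazarov, V. Thomée, L. B. Wahlbin, Parabolic finite element equations in nonconvex polygonal domains, *BIT* 46 (2006).
5. S. Massei, L. Robol, Rational Krylov for Stieltjes matrix functions: convergence and pole selection, arXiv:1908.02032.
6. T. Danczul, C. Hofreither, J. Schöberl, A unified rational Krylov method for elliptic and parabolic fractional diffusion problems, arXiv:2103.13068.
7. A. Rieder, Double exponential quadrature for fractional diffusion, arXiv:2012.05588.
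8. B. Beckermann, S. Güttel, Superlinear convergence of the rational Arnoldi method for the approximation of matrix functions, *Numer. Math.* 121 (2012).
9. L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990).
10. H. Fujita, A. Mizutani, On the finite element method for parabolic equations, I, *J. Math. Soc. Japan* 28 (1976).
11. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
12. A. Bonito, J. E. Pasciak, Numerical approximation of fractional powers of elliptic operators, *Math. Comp.* 84 (2015).
13. D. J. Newman, Rational approximation to $|x|$, *Michigan Math. J.* 11 (1964).
14. A. A. Gonchar, On the speed of rational approximation of some analytic functions, *Math. USSR-Sb.* 34 (1978).
15. C. Hooley, On the intervals between numbers that are sums of two squares, *Acta Math.* 127 (1971).
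16. W. J. Cody, G. Meinardus, R. S. Varga, Chebyshev rational approximations to $e^{-x}$ in $[0,+\infty)$ and applications to heat-conduction problems, *J. Approx. Theory* 2 (1969), 50–65.
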